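# A short proof of the boundary area estimate for compact quasi-Einstein manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diógenes, Gadelha and Ribeiro proved a sharp upper bound for the boundary area of a compact $m$-quasi-Einstein manifold with $m>1$. We derive it directly from the defining equation, using one second-derivative test and Bishop's volume inequality. No earlier result on quasi-Einstein manifolds is assumed. In a separate section we show that equality forces the whole manifold to be a hemisphere, which answers their question. We also prove their Brown–York mass estimate without the positive mass theorem.

## 1. Introduction

Throughout, $(M^n,g)$ is a compact connected Riemannian manifold with nonempty boundary, and $n\ge3$. We assume that it is *$m$-quasi-Einstein with $m>1$*. This means that there are a constant $\lambda$ and a function $u$, smooth up to the boundary, with
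$$
\nabla^2u=\frac um(\operatorname{Ric}-\lambda g),\qquad u>0\ \text{ in }\operatorname{int}M,\qquad u=0\ \text{ on }\partial M .
$$
We write $R$ for the scalar curvature and $\omega_{n-1}$ for the volume of the unit sphere $\mathbb S^{n-1}$, and we set
$$
k=\frac{\lambda}{m+n-1}.
$$

**Theorem 1.** *We have $\lambda>0$. Let $\Sigma$ be a component of $\partial M$, and suppose that $\Sigma$ is Einstein or that $n=3$. Then*
$$
|\Sigma|\le\Big(\frac{m+n-1}{\lambda}\Big)^{\frac{n-1}2}\omega_{n-1}.
$$
*For $n=3$ this reads $|\Sigma|\le 4\pi(m+2)/\lambda$. Equality holds if and only if $\Sigma$ is isometric to the round sphere of radius $\sqrt{(m+n-1)/\lambda}$.*

For oriented $M$ with connected boundary, this is the main theorem of Diógenes, Gadelha and Ribeiro [DGR, Theorem 1]. Earlier versions, due to Diógenes–Gadelha [DG] and Freitas–Santos [FS], had extra hypotheses on the scalar curvature.

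### The known proof

The proof in [DGR] imports three results.

1. **The bound $R\ge n(n-1)k$.** This carries the main difficulty. Case, Shu and Wei proved it for closed manifolds by deriving an elliptic equation for $R$ and evaluating it at a minimum of $R$ [CSW, Lemma 3.2 and Proposition 3.6]. When there is a boundary, the minimum may lie on it, and the equation is singular there. He, Petersen and Wylie extended the bound to this case [HPW, §5].
2. **The sign $\lambda>0$.** This is proved in [HPW, §4] from an eigenvalue equation for the Laplacian with weight $u^{m-2}$.
3. **The fact that $\nabla u\ne0$ on $\partial M$.** This is proved in [HPW, §2] by ODE uniqueness along normal geodesics.

A boundary curvature identity then gives a lower bound for the scalar curvature of $\Sigma$. The Einstein case is finished by volume comparison, and the case $n=3$ by Gauss–Bonnet and a result of Chern.

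The only other derivation I know is through the later estimate of Diógenes, Gonçalves and Ribeiro [DGoR, Theorem 3]. It uses the same three results, together with the Jacobi operator of $\Sigma$.

### What is new

The simplification is to minimize $u^2\big(R-n(n-1)k\big)$ instead of $R$. This has two advantages.

- The function vanishes on $\partial M$. A negative minimum is therefore interior, and no analysis at the boundary is needed.
- Up to constants, it is the first-order quantity $|\nabla u|^2+ku^2$, whose Laplacian at a critical point takes one line to compute. The elliptic equation for $R$ is not needed.

The argument uses neither result 2 nor result 3, and each of them then follows in one line. Both cases of the theorem are finished by the same application of Bishop's inequality. Section 2 is the entire proof, including all three imported results.

Identities (2) and (3) below are known [CSW, KK], and (4) is equivalent to [DGR, Lemma 1(2)]. All three are derived here. Applying the maximum principle to $|\nabla u|^2+ku^2$ is an instance of the classical $P$-function method [S]. It was used for static metrics in [BM], and under the assumption of constant scalar curvature in [DGR, §4]. For closed quasi-Einstein manifolds, the corresponding gradient bound appears in [C, §4].

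Section 3 contains further results and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Apart from the Bianchi, Ricci and Gauss identities, the only geometric input is the following classical theorem, which [DGR] also uses.

> **Bishop's inequality** (see [Ch, Chapter III]). A closed connected Riemannian manifold of dimension $d\ge2$ with $\operatorname{Ric}\ge(d-1)k\,g$, where $k>0$, has volume at most $k^{-d/2}\omega_d$. Equality holds if and only if it is the round sphere of radius $k^{-1/2}$.

**Step 1: a first integral.** Put
$$
A=\frac1m\big(\operatorname{Ric}-(n-1)k\,g\big),\qquad a=\operatorname{tr}A,\qquad P=|\nabla u|^2+ku^2 .
$$
The defining equation, its trace and the contracted Bianchi identity read
$$
\nabla^2u=u(A-kg),\qquad \Delta u=(a-nk)u,\qquad \operatorname{div}A=\tfrac12\nabla a. \tag{1}
$$
Insert these into the Ricci identity $\operatorname{div}\nabla^2u=\nabla\Delta u+\operatorname{Ric}(\nabla u)$. The terms containing $k$ cancel, leaving
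$$
(m-1)A(\nabla u)+a\nabla u+\tfrac u2\nabla a=0. \tag{2}
$$
By (1), $\nabla P=2uA(\nabla u)$. Multiplying (2) by $2u$ therefore shows that
$$
(m-1)P+u^2a=\mu \tag{3}
$$
for a constant $\mu$. Evaluating on the boundary gives $\mu=(m-1)|\nabla u|^2\big|_{\partial M}\ge0$.

**Step 2: $a\ge0$.** Suppose not. Then $u^2a$ has a negative minimum at some point $p$, which is interior because $u=0$ on $\partial M$. By (3), $P$ has a positive maximum at $p$.

At $p$, the condition $\nabla P=0$ gives $A(\nabla u)=0$, and then (2) gives $\frac u2\nabla a=-a\nabla u$. Hence, at $p$,
$$
\begin{aligned}
0\ge\tfrac12\Delta P=\operatorname{div}\big(uA(\nabla u)\big)
&=A(\nabla u,\nabla u)+\tfrac u2\langle\nabla a,\nabla u\rangle+u^2\big(|A|^2-ka\big)\\
&=u^2|A|^2-aP>0,
\end{aligned}
$$
a contradiction.

**Step 3: the boundary.** Since $a\ge0$ and $0<\int_M|\nabla u|^2=\int_M(nk-a)u^2$, we have $k>0$, that is, $\lambda>0$. Now (3) at any interior point gives $\mu>0$, so $\nabla u\neq0$ on $\partial M$.

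Thus $\nu=\nabla u/|\nabla u|$ is a unit normal to $\Sigma$, and $\Sigma$ is totally geodesic because $\nabla^2u=0$ there. On $\Sigma$, equation (2) gives $A(\nu,\nu)=-a/(m-1)$. By the Gauss equation,
$$
R^\Sigma=R-2\operatorname{Ric}(\nu,\nu)=(n-1)(n-2)k+\frac{m(m+1)}{m-1}\,a\ \ge\ (n-1)(n-2)k. \tag{4}
$$
If $\Sigma$ is Einstein or is a surface, then
$$
\operatorname{Ric}^\Sigma=\frac{R^\Sigma}{n-1}\,g_\Sigma\ge(n-2)k\,g_\Sigma .
$$
Bishop's inequality with $d=n-1$ gives the estimate and its equality case. $\qquad\blacksquare$

## 3. Further results

Formulas (1)–(4) and the inequality $a\ge0$ were proved without any hypothesis on $\Sigma$. In this section, *the hemisphere* means the closed round hemisphere of dimension $n$ and curvature $k$.

### Rigidity of the interior

After their Theorem 1, the authors of [DGR] ask whether their estimates imply rigidity of the interior as well. By [HPW, §5], $M$ is Einstein if $a$ vanishes at an *interior* point. Equality in Theorem 1, however, gives $a=0$ only on the boundary. The following proposition covers that case, and I have not found it in the literature.

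**Proposition 2.** *If $a$ vanishes at one point of $M$, possibly on $\partial M$, then $M$ is isometric to the hemisphere. In particular, equality holds in Theorem 1 if and only if $M$ is isometric to the hemisphere.*

*Proof.* Taking the divergence of (2) and using (1) gives the equation of [CSW]:
$$
u\Delta a+(m+2)\langle\nabla u,\nabla a\rangle=2u\big(\lambda a-a^2-(m-1)|A|^2\big). \tag{5}
$$
In the interior, define
$$
Lf=\Delta f+\frac{m+2}{u}\langle\nabla u,\nabla f\rangle-2\lambda f .
$$
Then $La\le0$ and $a\ge0$. By the strong maximum principle, either $a\equiv0$ or $a>0$ throughout the interior.

Suppose the latter, so that $a(q)=0$ for some $q\in\partial M$. We use a barrier, as in Hopf's boundary lemma. Since $\nabla u\ne0$ on $\partial M$, there is $\delta\in(0,\max u)$ such that
$$
Lu=(m+2)\frac{|\nabla u|^2}{u}+(a-nk-2\lambda)u>0\qquad\text{on }\{0<u\le\delta\}.
$$
Choose $\varepsilon>0$ so that $f=a-\varepsilon u$ is nonnegative on the compact set $\{u=\delta\}$. We also have $f\ge0$ on $\partial M$, and $Lf<0$ on $\{0<u<\delta\}$. At a negative interior minimum we would have $Lf>0$, so $f\ge0$ on $\{u\le\delta\}$.

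Since $f(q)=0$ and $\nabla u$ points inward, it follows that
$$
\langle\nabla a,\nabla u\rangle\ge\varepsilon|\nabla u|^2>0\quad\text{at }q.
$$
But (5) gives $\langle\nabla a,\nabla u\rangle=0$ at $q$, a contradiction.

Hence $a\equiv0$, and (5) gives $A\equiv0$. Therefore $\operatorname{Ric}=(n-1)kg$ and $\Delta u=-nku$. Reilly's theorem [R] states that a compact connected manifold with $\operatorname{Ric}\ge(n-1)kg$, $k>0$, and nonempty minimal boundary has first Dirichlet eigenvalue at least $nk$, with equality only for the hemisphere. So $M$ is the hemisphere.

Finally, equality in Theorem 1 makes $\Sigma$ round of curvature $k$, so $a=0$ on $\Sigma$ by (4). Conversely, the hemisphere attains equality. $\qquad\blacksquare$

### The Brown–York mass

Suppose that a boundary component $\Sigma$ embeds isometrically in $\mathbb R^n$ as a convex hypersurface. Let $h_0$ be the second fundamental form of the embedding and $H_0=\operatorname{tr}h_0\ge0$. Since $\Sigma$ is totally geodesic in $M$, its Brown–York mass is $\mathfrak m_{BY}(\Sigma)=\int_\Sigma H_0$.

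**Corollary 3.** *We have $H_0\ge(n-1)\sqrt k$ at every point of $\Sigma$. Consequently*
$$
|\Sigma|\le\frac{\mathfrak m_{BY}(\Sigma)}{(n-1)\sqrt k},
$$
*with equality if and only if $M$ is isometric to the hemisphere.*

*Proof.* By (4), the Gauss equation in $\mathbb R^n$ and the Cauchy–Schwarz inequality,
$$
(n-1)(n-2)k\le R^\Sigma=H_0^2-|h_0|^2\le\frac{n-2}{n-1}H_0^2 .
$$
This proves both inequalities. Equality in the integrated one forces $a=0$ on $\Sigma$, and Proposition 2 applies.

Conversely, if $M$ is the hemisphere, then $\Sigma$ has constant curvature $k$, and its image in $\mathbb R^n$ is a round sphere. For $n=3$ this is Liebmann's theorem. For $n\ge4$ it follows because the principal curvatures satisfy $\kappa_i\kappa_j=k$ for all $i\ne j$, so they all equal $\sqrt k$. Thus $H_0=(n-1)\sqrt k$. $\qquad\blacksquare$

The integrated inequality is [DGR, Theorem 3], proved there by a conformal change and the positive mass theorem. The constant obtained there is
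$$
\frac{\sqrt{\max_M P/k}}{(n-1)\,|\nabla u|_{|\Sigma}}.
$$
It equals ours, because (3) and $a\ge0$ give $\max_MP=|\nabla u|^2\big|_{\partial M}$.

### Surface gravity

**Corollary 4.** *On $\partial M$ we have $|\nabla u|\ge\sqrt k\,\max u$. If equality holds, then $M$ is isometric to the hemisphere.*

*Proof.* At a maximum point $p$ of $u$, identity (3) reads
$$
(m-1)\Big(|\nabla u|^2\big|_{\partial M}-k\,u(p)^2\Big)=u(p)^2a(p)\ge0 .
$$
If equality holds, then $a(p)=0$ and Proposition 2 applies. $\qquad\blacksquare$

Since $k\ge k-a/n=(n\lambda-R)/(mn)$, this contains the case $m>1$ of [DGR, Theorem 2]. It does not require the scalar curvature to be constant.
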